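\documentclass{amsart}
\usepackage{enumerate,mathrsfs,array}
\usepackage{hyperref}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\Neff}{\mathcal N}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\ee}{\boldsymbol\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\fbar}{\bar f}
\newcommand{\fz}{f_{\zz,\la}}
\newcommand{\LL}{\mathscr L^2(X,\nu;Y)}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[1]{\left\langle#1\right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

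\begin{document}
\title[Optimal rates for non-linear inverse learning]{A short proof of the
optimal rates of Tikhonov regularization for non-linear statistical inverse
learning problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abhishake, Blanchard and Math\'e obtained convergence rates for Tikhonov
regularization of a non-linear inverse problem with random design under a
general source condition. We derive their error bounds from one elementary
comparison inequality. The proof does not localize the minimizer and uses no
perturbation theory for empirical operators. It gives explicit constants and
needs only the classical smallness condition. We also give a short proof of
the matching minimax lower bound, without a fixed point construction or a
packing argument.
\end{abstract}
\maketitle

\section{Introduction}

Let $A\colon\DD(A)\subseteq\HH_1\to\HH_2$ be a non-linear map between real
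separable Hilbert spaces, where $\HH_2$ consists of functions from a set $X$
to a Hilbert space $Y$. The task in statistical inverse learning is to recover
an element $f_\rho\in\DD(A)$ from an i.i.d.\ sample
$\zz=\{(x_i,y_i)\}_{i=1}^m$ with
\[
 y_i=A(f_\rho)(x_i)+\varepsilon_i,\qquad i=1,\dots,m .
\]
The noise is centered, and the distribution of the design points is unknown.
Given an initial guess $\fbar\in\HH_1$ and a parameter $\la>0$, a Tikhonov
estimator $\fz$ is any minimizer over $\DD(A)$ of
\begin{equation}\label{eq:J}
 J(f)=\frac1m\sum_{i=1}^m\norm{A(f)(x_i)-y_i}_Y^2+\la\norm{f-\fbar}_{\HH_1}^2 .
\end{equation}

For deterministic noise, the first rates for this method are due to Engl,
Kunisch and Neubauer~\cite{EKN}. Neubauer~\cite{Neubauer} reached higher
smoothness by comparing the minimizer with the regularized solution of the
linearized problem, and Lu, Pereverzev and Ramlau~\cite{LPR} treated general
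source conditions; see also \cite[Chapter~10]{EHN}. Kokurin~\cite{Kokurin}
recently shortened the proof of a related estimate for twice differentiable
objectives. For random design, optimal rates were found by Caponnetto and
De~Vito~\cite{CDV} in the direct problem and by Blanchard and
M\"ucke~\cite{BM} for linear~$A$. The non-linear case was settled by
Abhishake, Blanchard and Math\'e~\cite{ABM}, whose result is surveyed in
\cite[Section~4.1]{AHM}. Their main bound states that, with probability at
least $1-\eta$,
\[
 \norm{\fz-f_\rho}_{\HH_1}\le C\left\{R\phi(\la)+\frac{\kappa M}{m\la}
 +\sqrt{\frac{\Sigma^2\Neff(\la)}{m\la}}\right\}\log\frac4\eta .
\]
Here $\phi$ measures the smoothness of $f_\rho-\fbar$ and $\Neff$ is the
effective dimension. We know of no proof other than theirs.

Our aim is a simpler proof of this bound and of its optimality, that is, of
Theorems~4.3, 4.4, 4.5 and~4.8 of~\cite{ABM}. The consistency theorems of that
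paper are not treated. The argument rests on two observations.

First, the source condition lets us trade the linear part of the penalty for a
term $\inner{v,A(f)}$, where $v$ is a square integrable function. After this
trade, the inequality $J(\fz)\le J(f_0)$ for a competitor $f_0$ has just one
cross term, which is linear in $A(\fz)-A(f_0)$. One application of the
Cauchy--Schwarz inequality bounds it, and $A$ need not be linearized in the
data term. Second, far from $f_\rho$ the same trade is valid with $v=0$. So
there is no need to prove that $\fz$ lies in the ball where the Taylor estimate
holds: the same inequality gives the error bound inside and outside the ball.
Table~\ref{tab} shows which steps disappear.

\begin{table}[ht]
\centering\small
\begin{tabular}{|m{2.6cm}|m{5cm}|m{3.6cm}|}
\hline
Step & In \cite{ABM} & Here\\\hline
Localization of $\fz$ & A priori bound, a third concentration estimate, an
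extra condition on $m$ & Not needed\\\hline
Empirical operators & Splitting by the hat matrix, Neumann series, Cordes
inequality & One norm bound for the empirical covariance\\\hline
$\phi(t)=\sqrt t$ and general $\phi$ & Two separate proofs & Two choices of
$f_0$ in one inequality\\\hline
Lower bound & Fixed point theorem, operator Lipschitz estimates, packing,
Fano inequality & One adjoint and a ratio of volumes\\\hline
\end{tabular}
\medskip
\caption{The ingredients of the two proofs}\label{tab}
\end{table}

Several ingredients are borrowed. The trade itself comes from~\cite{EKN}, and
we write it as a variational inequality in the manner of~\cite{HKPS}. The
competitor is that of~\cite{Neubauer}, also used in~\cite{ABM}. Grasmair
\cite{Grasmair} expresses higher smoothness through the dual element $v$ for
linear problems. The concentration estimates are standard~\cite{CDV}. The
lower bound uses Gaussian noise as in~\cite{BM}, and the volume method
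of~\cite{DW,CGZ}. Apart from textbook facts, the only result quoted without
proof is the Bernstein inequality in Hilbert space.

Section~\ref{sec:setup} fixes the setting, Section~\ref{sec:rates} states the
results, and Section~\ref{sec:discussion} comments on their hypotheses.
Appendices~\ref{app:prob}, \ref{app:upper} and~\ref{app:lower} contain the
probabilistic estimates and the proofs of the upper and lower rates.

\section{Setup and basic definitions}\label{sec:setup}

The space $X$ is Polish and $Y$ is a real separable Hilbert space. The sample
is drawn from a probability measure $\rho$ on $X\times Y$, whose marginal on
$X$ is denoted by $\nu$. As in~\cite{ABM} we take $A$ to be one-to-one,
although this serves only to make $f_\rho$ unambiguous.

\begin{assumption}[True solution]\label{a:true}
There is an interior point $f_\rho$ of $\DD(A)$ with
$\EE[y\mid x]=A(f_\rho)(x)$.
\end{assumption}

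\begin{assumption}[Noise]\label{a:noise}
For some $M,\Sigma>0$, the noise $\varepsilon=y-A(f_\rho)(x)$ satisfies
\[
 \EE\Bigl[e^{\norm{\varepsilon}_Y/M}-\norm{\varepsilon}_Y/M-1\Bigm|x\Bigr]
 \le\frac{\Sigma^2}{2M^2}\quad\text{almost surely.}
\]
\end{assumption}

\begin{assumption}[Kernel]\label{a:kernel}
There are Hilbert--Schmidt operators $K_x\colon Y\to\HH_2$ such that
$g(x)=K_x^*g$ for all $g\in\HH_2$ and $x\in X$. They satisfy
$\kappa^2:=\sup_x\norm{K_x}_{HS}^2<\infty$, and
$(x,x')\mapsto\inner{K_xy,K_{x'}y'}$ is measurable for all $y,y'\in Y$.
\end{assumption}

Thus $\HH_2$ is a vector-valued reproducing kernel Hilbert space, and the
canonical map $I_K\colon\HH_2\to\LL$ has norm at most $\kappa$. We write
$\norm{\cdot}_\nu$ and $\inner{\cdot,\cdot}_\nu$ for the norm and inner product
of $\LL$, and omit $I_K$ inside them. Norms without a subscript are those of
$\HH_1$ or $\HH_2$, or operator norms. The covariance operator and the
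effective dimension are
\[
 L_K=I_K^*I_K=\EE[K_xK_x^*],\qquad
 \Neff(\la)=\tr\bigl((L_K+\la)^{-1}L_K\bigr)\le\kappa^2/\la .
\]

\section{Convergence rates}\label{sec:rates}

Let $\BB_d(f)$ denote the closed ball of radius $d$ around $f$ in $\HH_1$.

\begin{assumption}[Non-linearity]\label{a:A}
The map $A$ is Fr\'echet differentiable at $f_\rho$, and there are $L,d>0$ and
$\gamma\ge0$ such that
\begin{enumerate}[(i)]
\item $\norm{A(f)-A(f_\rho)}\le L\norm{f-f_\rho}$ for $f\in\DD(A)$;
\item $\norm{A(f)-A(f_\rho)-A'(f_\rho)(f-f_\rho)}_\nu
\le\frac\gamma2\norm{f-f_\rho}^2$ for $f\in\DD(A)\cap\BB_d(f_\rho)$.
\end{enumerate}
\end{assumption}

Condition (i) is the Lipschitz bound asserted in \cite[Remark~4.1]{ABM} and
used there to localize the minimizer; Section~\ref{sec:discussion} covers the
case where it holds only in the ball. Put $B=I_KA'(f_\rho)$ and $T=B^*B$, so
that $\norm T\le\kappa^2L^2$.

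\begin{assumption}[Source condition]\label{a:source}
We have $f_\rho-\fbar=\phi(T)g$ with $\norm g\le R$, where $R>0$ and $\phi$ is
continuous and increasing on $[0,\kappa^2L^2]$ with $\phi(0)=0$.
\end{assumption}

\begin{assumption}[Eigenvalue decay]\label{a:decay}
For some $\beta>0$ and $b>1$, the $j$-th eigenvalue of $L_K$ is at most
$\beta j^{-b}$ for every $j$.
\end{assumption}

Assumption~\ref{a:decay} implies
\begin{equation}\label{eq:Neff}
 \Neff(\la)\le\int_0^\infty\min\Bigl(1,\frac{\beta}{\la s^b}\Bigr)\,ds
 =C_{\beta,b}\,\la^{-1/b},\qquad C_{\beta,b}=\frac{b\,\beta^{1/b}}{b-1}.
\end{equation}
The class $\PP_\phi$ consists of the measures satisfying
Assumptions~\ref{a:true}, \ref{a:noise} and~\ref{a:source} with given
$M,\Sigma,R$. Its subclass $\PP_{\phi,b}$ is defined by
Assumption~\ref{a:decay}.

\subsection{Upper rates of convergence}

In this subsection $\phi(t)=\sqrt t\,\psi(t)$, where $\psi(t)$ and
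$\sqrt t/\psi(t)$ are non-decreasing, and $\la>0$ lies in the domain
of~$\phi$. With $w=\psi(T)g$ the source condition gives
$f_\rho-\fbar=T^{1/2}w$. We suppose that, for some $\theta\in[0,1)$,
\begin{equation}\label{eq:small}
 \gamma\norm w\le\theta,\qquad 2\norm{f_\rho-\fbar}\le\theta d,
\end{equation}
and that the sample size and the level $0<\eta<1$ satisfy
\begin{equation}\label{eq:size}
 8\kappa^2\log(4/\eta)\le\sqrt m\,\la .
\end{equation}
The conditions in~\cite{ABM} are $2\gamma\norm w<1$ and
$d>4\norm{f_\rho-\fbar}$, which give \eqref{eq:small} with $\theta=1/2$. They
also include \eqref{eq:size} with the additional factor
$\max(1,L(M+\Sigma)/(\kappa d))$ on the left. Set
\[
 \Delta(m,\la)=R\phi(\la)+\frac{\kappa M}{m\la}
 +\sqrt{\frac{\Sigma^2\Neff(\la)}{m\la}},\qquad
 C=\frac{2(2+L)(1+3L^2)}{1-\theta}.
\]

\begin{theorem}\label{t:half}
Let $\phi(t)=\sqrt t$, and let Assumptions~\ref{a:true}--\ref{a:source},
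\eqref{eq:small} and~\eqref{eq:size} hold. With probability at least $1-\eta$,
every minimizer of~\eqref{eq:J} satisfies
\begin{align*}
 \norm{\fz-f_\rho}&\le C\,\Delta(m,\la)\log(4/\eta),\\
 \norm{A(\fz)-A(f_\rho)}_\nu&\le C\sqrt\la\,\Delta(m,\la)\log(4/\eta).
\end{align*}
\end{theorem}

For general $\phi$, the bound of~\cite{ABM} is asserted for sufficiently small
$\la$. The precise requirement, made in Appendix~C there, is
\begin{equation}\label{eq:fla}
 f_\la:=f_\rho-\la(T+\la)^{-1}(f_\rho-\fbar)\in\DD(A).
\end{equation}
By \eqref{eq:bias} below, this holds as soon as
$\BB_{R\phi(\la)}(f_\rho)\subseteq\DD(A)$. The main theorem is the following.

\begin{theorem}\label{t:main}
Let Assumptions~\ref{a:true}--\ref{a:source} and
\eqref{eq:small}--\eqref{eq:fla} hold. With probability at least $1-\eta$,
every minimizer of~\eqref{eq:J} satisfies
\[
 \norm{\fz-f_\rho}\le C\,\Delta(m,\la)\log(4/\eta).
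\]
\end{theorem}

To balance the terms of $\Delta$, let $\Theta(t)=t\phi(t)$ and
$\Psi(t)=t^{\frac12+\frac1{2b}}\phi(t)$.

\begin{theorem}\label{t:rates}
In the setting of Theorem~\ref{t:main}, the bound
\[
 \norm{\fz-f_\rho}\le C'\phi(\la)\log(4/\eta)
\]
holds with probability at least $1-\eta$ in each of the following cases:
\begin{enumerate}[(i)]
\item $\rho\in\PP_\phi$, $\la=\Theta^{-1}(m^{-1/2})$ and
$C'=C(R+\kappa M+\kappa\Sigma)$;
\item $\rho\in\PP_{\phi,b}$, $\la=\Psi^{-1}(m^{-1/2})$ and
$C'=C\bigl(R+\kappa M\max(1,\frac1{8\kappa^2})+\Sigma\sqrt{C_{\beta,b}}\bigr)$.
\end{enumerate}
In both cases
\[
 \lim_{\tau\to\infty}\limsup_{m\to\infty}\sup_\rho\,
 \Prob\bigl\{\norm{\fz-f_\rho}>\tau\phi(\la)\bigr\}=0 .
\]
The supremum runs over the measures of the class for which
Assumption~\ref{a:A} and \eqref{eq:small} hold with common $L$ and $\theta$,
and \eqref{eq:fla} holds for $\la$ below a common threshold.
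\end{theorem}

\begin{corollary}\label{c:holder}
For $\phi(t)=t^r$ with $\frac12\le r\le1$, the rates in cases (i) and (ii) are
$m^{-r/(2r+2)}$ and $m^{-br/(2br+b+1)}$. For $r=\frac12$, the rates of
$\norm{A(\fz)-A(f_\rho)}_\nu$ are $m^{-1/3}$ and $m^{-b/(2b+1)}$.
\end{corollary}

\subsection{Lower rates of convergence}

Now fix a marginal $\nu$ that satisfies Assumption~\ref{a:decay}, and let
$\fbar$ be an interior point of $\DD(A)$. Write
$T_f=(I_KA'(f))^*I_KA'(f)$ and $\overline T=T_{\fbar}$. The function $\phi$ is
continuous and increasing on an interval that contains $0$ and the spectra of
these operators.

\begin{assumption}\label{a:lower}
The map $A$ is Fr\'echet differentiable in a ball around $\fbar$. There are
constants $\gamma,\zeta,L_\phi\ge0$ and $\alpha,\alpha'>0$ such that, for all
$f$ in this ball,
\begin{enumerate}[(i)]
\item $\norm{A(f)-A(\fbar)-A'(\fbar)(f-\fbar)}_\nu\le\frac\gamma2\norm{f-\fbar}^2$;
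\item $\phi(T_f)=R_f\,\phi(\overline T)$ for a bounded operator $R_f$ with
$\norm{R_f-I}\le\zeta\norm{f-\fbar}$;
\item $0\le\phi(t)\le L_\phi\sqrt t$ for all $t$;
\item the eigenvalues $t_j$ of $\overline T$ satisfy
$\alpha j^{-b}\le t_j\le\alpha'j^{-b}$ for all $j$.
\end{enumerate}
\end{assumption}

This follows from \cite[Assumption~8]{ABM}, where $I_KA'$ and
$t\mapsto\phi(t^2)$ are required to be Lipschitz in place of (i) and (iii).

\begin{theorem}\label{t:lower}
Let $\dim Y<\infty$, and let Assumptions~\ref{a:kernel} and~\ref{a:lower} hold.
For any $M,\Sigma,R>0$ and every sufficiently small $\tau>0$,
\[
 \lim_{m\to\infty}\ \inf_{f_\zz}\ \sup_{\rho\in\PP_{\phi,b}}
 \Prob\Bigl\{\norm{f_\zz-f_\rho}>\tau\,\phi\bigl(\Psi^{-1}(m^{-1/2})\bigr)\Bigr\}=1,
\]
where the infimum is over all measurable estimators $\zz\mapsto f_\zz\in\HH_1$.
\end{theorem}

This is the rate of Theorem~\ref{t:rates}(ii).

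\section{Discussion}\label{sec:discussion}

The two provisos taken over from~\cite{ABM}, namely the Lipschitz bound on all
of $\DD(A)$ and condition~\eqref{eq:fla}, cannot be dropped. The examples below
are not used in the proofs.

\subsubsection*{The Lipschitz bound}
Suppose that Assumption~\ref{a:A}(i) is known only on
$\DD(A)\cap\BB_d(f_\rho)$, as when $\DD(A)$ is convex and $\norm{A'}\le L$ in
the ball. The proof then applies unchanged to every minimizer in that ball,
because (i) is used only at $\fz$ and at the competitor.

For minimizers outside the ball the conclusion can fail. Let $\nu$ be uniform
on $N=m^3$ points, let $\HH_2=\RR^N$ with the Euclidean norm, and let $y=\pm1$
be a fair sign independent of $x$. Take $\HH_1=\DD(A)=\RR$ and
$f_\rho=\fbar=0$. Let $A$ be a smooth injective curve with
$A(f)=(f,0,\dots,0)$ for $|f|\le1$ that visits all of $\{\pm1\}^N$ for
$1<f\le2$. The local conditions hold with $L=d=1$ and $\gamma=0$. With
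probability at least $1-1/m$, the $x_i$ are distinct and avoid the first point.
Then $J\ge1$ on $[-1,1]$, while $\min J\le4\la$. For $\la=m^{-1/4}$ and large
$m$ this forces $|\fz|>1$, although $\Delta(m,\la)\to0$.

\subsubsection*{The restriction on $\la$}
Let $X$ be a single point, let $\HH_1=\HH_2=Y=\RR^2$, and let there be no
noise. For $0<\la<1$, define $A(f)=(f_1,\sqrt\la f_2)$ on the half-plane
$f_1+\sqrt\la f_2\ge-\la/2$. Take $f_\rho=0$ and $\fbar=(-1,0)$. All hypotheses
of Theorem~\ref{t:main} except \eqref{eq:fla} hold for large $m$, with
$\phi(t)=t$, $R=L=1$, $\gamma=0$, $d=4$ and $\theta=1/2$. The minimizer lies on
the boundary line, and its second coordinate is $\sqrt\la(1-\la)/(6+2\la)$. But
$\Delta(m,\la)\to\la$ as $m\to\infty$, so the bound fails for small $\la$.

\appendix

\section{Notation and probabilistic estimates}\label{app:prob}

Give $Y^m$ the norm $\norm{\yy}_m^2=\frac1m\sum_i\norm{y_i}_Y^2$, and let
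$S_\xx g=(g(x_i))_{i=1}^m$ for $g\in\HH_2$. Put
\[
 L_\xx=S_\xx^*S_\xx=\frac1m\sum_{i=1}^mK_{x_i}K_{x_i}^*,\qquad
 \ee=\yy-S_\xx A(f_\rho),\qquad W=(L_K+\la)^{1/2}.
\]
The effect of the noise is measured by $\delta=\norm{W^{-1}S_\xx^*\ee}$. Since
$\norm{Wg}^2=\norm g_\nu^2+\la\norm g^2$, we have
\begin{equation}\label{eq:W}
 \norm{W^{-1}}\le\la^{-1/2},\qquad\norm{W^{-1}I_K^*}=\norm{I_KW^{-1}}\le1 .
\end{equation}

We use the inequality of Pinelis and Sakhanenko~\cite{PS} in the form of
\cite[Proposition~2]{CDV}.

\begin{proposition}\label{p:bernstein}
Let $\xi_1,\dots,\xi_m$ be independent copies of a random element $\xi$ of a
real separable Hilbert space. Suppose that
$\EE\norm{\xi-\EE\xi}^n\le\frac12n!\,S^2Q^{n-2}$ for all integers $n\ge2$.
Then, for $0<\eta<1$, with probability at least $1-\eta/2$,
\[
 \Bigl\|\frac1m\sum_{i=1}^m\xi_i-\EE\xi\Bigr\|
 \le2\Bigl(\frac Qm+\frac S{\sqrt m}\Bigr)\log\frac4\eta .
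\]
\end{proposition}

\begin{proposition}\label{p:event}
Under Assumptions~\ref{a:true}--\ref{a:kernel} and \eqref{eq:size}, with
probability at least $1-\eta$,
\begin{equation}\label{eq:event}
 \norm{L_\xx-L_K}\le\frac\la2\quad\text{and}\quad
 \frac\delta{\sqrt\la}\le2\left(\frac{\kappa M}{m\la}
 +\sqrt{\frac{\Sigma^2\Neff(\la)}{m\la}}\right)\log\frac4\eta .
\end{equation}
\end{proposition}

\begin{proof}
First take $\xi=K_xK_x^*$ in the space of Hilbert--Schmidt operators. As
$\norm\xi_{HS}\le\kappa^2$, its $n$-th central moment is at most
$\kappa^4(2\kappa^2)^{n-2}\le\frac12n!\,\kappa^{2n}$.
Proposition~\ref{p:bernstein} with $Q=S=\kappa^2$ gives
$\norm{L_\xx-L_K}\le4\kappa^2m^{-1/2}\log(4/\eta)\le\la/2$.

Next take the centered element $\xi=W^{-1}K_x\varepsilon$, whose sample mean is
$W^{-1}S_\xx^*\ee$. Since $s^n/n!\le e^s-s-1$ for $s\ge0$ and $n\ge2$,
Assumption~\ref{a:noise} gives
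$\EE[\norm\varepsilon_Y^n\mid x]\le\frac12n!\,\Sigma^2M^{n-2}$. Moreover,
$\norm{W^{-1}K_x}_{HS}\le\kappa/\sqrt\la$ and
$\EE\norm{W^{-1}K_x}_{HS}^2=\Neff(\la)$. So Proposition~\ref{p:bernstein}
applies with $Q=\kappa M/\sqrt\la$ and $S^2=\Sigma^2\Neff(\la)$. A union bound
completes the proof.
\end{proof}

\section{Proof of upper rates}\label{app:upper}

Write $u=f_\rho-\fbar$. Call $v\in\LL$ a \emph{multiplier at} $f\in\DD(A)$ if
\begin{equation}\label{eq:mult}
 2\,\bigl|\inner{u,f-f_\rho}-\inner{v,A(f)-A(f_\rho)}_\nu\bigr|
 \le\theta\norm{f-f_\rho}^2 .
\end{equation}
Every $v$ is a multiplier at $f_\rho$. The following comparison inequality is
deterministic.

\begin{proposition}\label{p:comparison}
Let Assumption~\ref{a:A}(i) hold, and let $\norm{L_\xx-L_K}\le\la/2$. Suppose
that $\hat f,f_0\in\DD(A)$ satisfy $J(\hat f)\le J(f_0)$, and that $v$ is a
multiplier at both points. Then both $\sqrt\la\,\|\hat f-f_\rho\|$ and
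$\|A(\hat f)-A(f_0)\|_\nu$ are at most
\[
 \frac C2\Bigl(\delta+\sqrt\la\norm{f_0-f_\rho}
 +\norm{A(f_0)-A(f_\rho)+\la v}_\nu\Bigr).
\]
\end{proposition}

\begin{proof}
Put $s=\|\hat f-f_\rho\|$, $s_0=\norm{f_0-f_\rho}$, $q=A(\hat f)-A(f_0)$ and
$p=A(f_0)-A(f_\rho)$. Expanding the squares in $J(\hat f)\le J(f_0)$ gives
\[
 \norm{S_\xx q}_m^2+2\inner{S_\xx q,S_\xx p-\ee}_m
 +\la(s^2-s_0^2)+2\la\langle u,\hat f-f_0\rangle\le0 .
\]
By \eqref{eq:mult} at the two points,
$2\langle u,\hat f-f_0\rangle\ge2\inner{v,q}_\nu-\theta(s^2+s_0^2)$. Hence
\begin{equation}\label{eq:basic}
 E^2:=\norm{S_\xx q}_m^2+(1-\theta)\la(s^2+s_0^2)\le2\la s_0^2+2\inner{q,\xi},
\end{equation}
where
\[
 \xi=S_\xx^*\ee-L_\xx p-\la I_K^*v
 =S_\xx^*\ee-(L_\xx-L_K)p-I_K^*(I_Kp+\la v).
\]
We use $\inner{q,\xi}\le\norm{Wq}\norm{W^{-1}\xi}$. By \eqref{eq:W} and
$\norm p\le Ls_0$,
\[
 \norm{W^{-1}\xi}\le Z:=\delta+\tfrac L2\sqrt\la\,s_0+\norm{p+\la v}_\nu .
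\]
Let $c^2=(1+3L^2)/(1-\theta)\ge1$. Since $L_K\le L_\xx+\la/2$ and
$\norm q\le L(s+s_0)$,
\[
 \norm{Wq}^2\le\norm{S_\xx q}_m^2+\tfrac32\la\norm q^2
 \le\norm{S_\xx q}_m^2+3L^2\la(s^2+s_0^2)\le c^2E^2 .
\]
So \eqref{eq:basic} yields $E^2\le2\la s_0^2+2cZE$, and therefore
$E\le\sqrt{2\la}\,s_0+2cZ$. Both $\sqrt\la\,s$ and $\norm q_\nu$ are at most
$cE$, and
\[
 cE\le(2+L)c^2\bigl(\delta+\sqrt\la\,s_0+\norm{p+\la v}_\nu\bigr).
\]
This is the claim, because $(2+L)c^2=C/2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:half} and~\ref{t:main}]
Work on the event \eqref{eq:event}, and let $\hat f=\fz$. As $\log(4/\eta)>1$,
it suffices to find a competitor $f_0$ and a multiplier $v$ at $\hat f$ and
$f_0$ such that
\begin{equation}\label{eq:goal}
 \sqrt\la\norm{f_0-f_\rho}+\norm{A(f_0)-A(f_\rho)+\la v}_\nu
 \le2\sqrt\la\,R\phi(\la),
\end{equation}
with $f_0=f_\rho$ in the case of Theorem~\ref{t:half}.
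Proposition~\ref{p:comparison} then gives the assertions.

Suppose first that $\|\hat f-f_\rho\|>d$. Then
$2\norm u\le\theta\|\hat f-f_\rho\|$ by \eqref{eq:small}, so $v=0$ is a
multiplier at $\hat f$. With $f_0=f_\rho$, the left side of \eqref{eq:goal}
vanishes.

Suppose now that $\hat f\in\BB_d(f_\rho)$. Let $B=UT^{1/2}$ be the polar
decomposition, and put $v=Uw$. Then $B^*v=T^{1/2}w=u$ and
$\norm v_\nu\le\norm w$. By Assumption~\ref{a:A}(ii) and
$\gamma\norm w\le\theta$, this $v$ is a multiplier at every point of
$\DD(A)\cap\BB_d(f_\rho)$. If $\phi(t)=\sqrt t$, then $\norm w\le R$, and
$f_0=f_\rho$ satisfies \eqref{eq:goal}. This proves Theorem~\ref{t:half}.

For Theorem~\ref{t:main}, take $f_0=f_\la=f_\rho+h$, where
$h=-\la(T+\la)^{-1}T^{1/2}w$. Spectral calculus gives $\norm h\le\norm u\le d$,
so $v$ is a multiplier at $f_0$. It also gives
$\norm h\le\frac12\sqrt\la\norm w$. The monotonicity conditions on $\psi$ imply
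$\psi(t)^2\le\psi(\la)^2(1+t/\la)$. Since
$Bh+\la v=\la^2U(T+\la)^{-1}w$, we get
\begin{equation}\label{eq:bias}
 \la\norm h^2+\norm{Bh+\la v}_\nu^2\le\la^3\inner{(T+\la)^{-1}w,w}
 \le\la^2\psi(\la)^2R^2=\la R^2\phi(\la)^2 .
\end{equation}
Finally, $A(f_0)-A(f_\rho)$ differs from $Bh$ in $\LL$ by at most
\[
 \tfrac\gamma2\norm h^2\le\tfrac14\gamma\norm w\sqrt\la\norm h
 \le\tfrac14\sqrt\la\,R\phi(\la).
\]
So \eqref{eq:goal} holds, since $\sqrt2+\frac14<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rates} and Corollary~\ref{c:holder}]
In case (i) we have $1/(\sqrt m\la)=\phi(\la)$. With
$\Neff(\la)\le\kappa^2/\la$, this gives $C\Delta(m,\la)\le C'\phi(\la)$.

In case (ii), \eqref{eq:Neff} gives
$\Neff(\la)/(m\la)\le C_{\beta,b}\phi(\la)^2$. By \eqref{eq:size},
$\sqrt m\la\ge\max(\la,8\kappa^2)$, so
\[
 \frac1{m\la}=\frac{\Psi(\la)}{\sqrt m\,\la}
 \le\frac{\max(\la,1)}{\max(\la,8\kappa^2)}\,\phi(\la)
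 \le\max\Bigl(1,\frac1{8\kappa^2}\Bigr)\phi(\la).
\]
Again $C\Delta(m,\la)\le C'\phi(\la)$. Theorems~\ref{t:main} and~\ref{t:half}
now give the bounds and the corollary.

As $m\to\infty$ we have $\la\to0$. The quantity $\sqrt m\la$ equals
$1/\phi(\la)$ in case (i) and $\la^{-1/(2b)}/\psi(\la)$ in case (ii), so it
tends to infinity. For fixed $\eta$, conditions \eqref{eq:size} and
\eqref{eq:fla} therefore hold for large $m$, uniformly in $\rho$. Thus the
upper limit in the theorem is at most $\eta$ whenever
$\tau\ge C'\log(4/\eta)$.
\end{proof}

\section{Proof of lower rates}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Let $\la=\Psi^{-1}(m^{-1/2})$, so that $\la\to0$ and
$m\la\phi(\la)^2=\la^{-1/b}$. Fix $0<\tau\le\min(1,R/4)$. Throughout, $m$ is
larger than a threshold that does not depend on the estimator.

\emph{The hypotheses.}
Put $n=\lfloor\frac12(\alpha/\la)^{1/b}\rfloor$. Let $V$ be the $n$-dimensional
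space spanned by orthonormal eigenvectors of $\overline T$ for
$t_{n+1},\dots,t_{2n}$. These eigenvalues lie in $[\la,\,2^b\alpha'\la/\alpha]$.
Let
\[
 H=\{h\in V:\norm h\le2\tau\phi(\la)\}.
\]
For $h\in H$, let $\rho_h$ be the law of $(x,y)$, where $x\sim\nu$,
$y=A(\fbar+h)(x)+\sigma G$, and $G$ is an independent standard normal vector in
$Y$. By dominated convergence we can fix $\sigma>0$, depending only on $M$,
$\Sigma$ and $\dim Y$, so that Assumption~\ref{a:noise} holds.

We check the source condition for $f=\fbar+h$. By the choice of $V$, we have
$h=\phi(\overline T)g$ with $\norm g\le2\tau$. Taking adjoints in
Assumption~\ref{a:lower}(ii) gives $\phi(T_f)=\phi(\overline T)R_f^*$. For
large $m$ we have $\norm{R_f-I}\le\frac12$, and hence
\[
 f-\fbar=\phi(T_f)(R_f^*)^{-1}g,\qquad\norm{(R_f^*)^{-1}g}\le4\tau\le R .
\]
Thus $\rho_h\in\PP_{\phi,b}$, with true solution $\fbar+h$.

\emph{The likelihood ratio.}
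Let $p_h=A(\fbar+h)-A(\fbar)$. Parts (i) and (iii) of Assumption~\ref{a:lower}
give
\[
 \norm{p_h}_\nu\le\|\overline T^{1/2}h\|+\tfrac\gamma2\norm h^2
 \le c_1\tau\sqrt\la\,\phi(\la),\qquad
 c_1=2\sqrt{2^b\alpha'/\alpha}+2\gamma L_\phi .
\]
Since $A$ is continuous at $\fbar$, we also have
$\sup_x\norm{p_h(x)}_Y\le\kappa\norm{p_h}\le\sigma$ for all $h\in H$ when $m$
is large. Write $P_h=\rho_h^{\otimes m}$. The formula for the Gaussian
likelihood ratio and the bound $e^s\le1+2s$ on $[0,1]$ give
\[
 \int\Bigl(\frac{dP_h}{dP_0}\Bigr)^2dP_0
 =\Bigl(\int_Xe^{\norm{p_h(x)}_Y^2/\sigma^2}d\nu(x)\Bigr)^m
 \le e^{2m\norm{p_h}_\nu^2/\sigma^2}
 \le e^{2c_1^2\tau^2\la^{-1/b}/\sigma^2}.
\]

\emph{The ratio of volumes.}
Given an estimator, let
$F_h=\{\zz:\norm{f_\zz-\fbar-h}\le\tau\phi(\la)\}$. For fixed $\zz$, the points
$h\in H$ with $\zz\in F_h$ lie in a ball of $V$ with half the radius of $H$.
They make up a fraction at most $2^{-n}$ of its volume. By Fubini's theorem,
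some $h\in H$ has $P_0(F_h)\le2^{-n}$. For this $h$, the Cauchy--Schwarz
inequality gives
\[
 P_h(F_h)^2\le P_0(F_h)\int\Bigl(\frac{dP_h}{dP_0}\Bigr)^2dP_0
 \le2\exp\Bigl\{-\la^{-1/b}\Bigl(\frac{\alpha^{1/b}\log2}2
 -\frac{2c_1^2\tau^2}{\sigma^2}\Bigr)\Bigr\}.
\]
The right side does not depend on the estimator. If
$4c_1^2\tau^2<\sigma^2\alpha^{1/b}\log2$, it tends to zero as $m\to\infty$.
\end{proof}

\end{document}
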